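\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bR}{\bm{R}}
\newcommand{\br}{\bm{r}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bw}{\barwedge}

\begin{document}

\begin{center}
{\Large\bf Entropy for gravitational Chern-Simons terms\\[4pt] in arbitrary dimension and its second law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a closed formula for the squashed cone entropy of every pure or mixed gravitational Chern-Simons term, in every odd dimension and for arbitrary extrinsic curvature. The extrinsic curvature terms were previously known explicitly only in 7D. The derivation proves, for all characteristic numbers, the conjecture of Guo and Miao that a topological invariant has a topological entropy. We show that the functional is Weyl invariant, give its variation under deformations of the surface, and evaluate it for all Pontryagin classes. We then prove, without the replica trick, that the same functional obeys a focusing identity on every null hypersurface. This gives the linearized second law at finite Chern-Simons coupling. It also gives a second law with no expansion around equilibrium, in the sense of effective field theory, with an explicit remainder of second order in the coupling.
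\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational entropy is a functional of a codimension-2 surface $\Sigma$, and its form depends on the action. For stationary black holes it is given by the Wald formula \cite{Wald}. The surfaces relevant to holographic entanglement \cite{RT,LM} have extrinsic curvature, and for covariant actions the resulting corrections are found by the squashed cone method \cite{FPS,Dong,Camps}.

A Chern-Simons (CS) term $\bm\Omega$ is not covariant, although $d\bm\Omega=P(\bR)$ is. Its stationary entropy is known in all dimensions \cite{Solodukhin,Tachikawa,Bonora}, and general curves in 3D were treated in \cite{Castro}. Guo and Miao \cite{GM} computed the entropy of $\tr\bR^4$ in 8D and found a total derivative. Assuming that taking the entropy commutes with $d$, they read off the entropy of the 7D CS term. They also conjectured that the entropy of a topological invariant is always topological. Azeyanagi, Loganayagam and Ng \cite{ALN} obtained compact expressions for both pure gravitational terms in 7D and checked them against the CS action. Their procedure is general, but it is evaluated case by case, and their results stop at 7D. They asked how the extrinsic curvature terms should be organized, and whether they can be checked without replicas.

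The second law offers such a check. For covariant actions, Wall \cite{Wall} constructed an entropy which obeys it for linear perturbations. In effective field theory this was extended to second order in \cite{HKR} and to finite perturbations in \cite{DR,Davies}. These extensions add terms to the entropy, which can depend on the foliation of the horizon \cite{DRgauge}. For CS theories, Deo, Dhivakar and Kundu \cite{DDK} proved that an entropy obeying the linearized law exists. They computed it in 3D and 5D, and reached second order in 3D.

Our first result is the entropy of an arbitrary CS term in dimension $D=2m-1$,
\begin{equation}\label{main}
\boxed{\;S_P=2\pi\int_\Sigma\Big[B\wedge Q+m(m-1)\int_0^1du\;P(J,\cK,\bR_u,\dots,\bR_u)\Big].\;}
\end{equation}
Here $B$ is the normal connection, $J$ generates rotations of the normal plane, and $\cK$ is the extrinsic curvature written as a matrix of one-forms. The two-form $\bR_u=\bR_0+uD_0\cK+u^2\cK^2$ interpolates between the curvature $\bR_0$ of the normal, tangent and gauge bundles of $\Sigma$ and the ambient curvature. The polynomial $Q$ is defined by $R_NQ=\partial P(\bR_0)/\partial R_N$, with $R_N=dB$. The first term of (\ref{main}) is the known stationary entropy, and the second contains all extrinsic curvature corrections.

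Our second result is that (\ref{main}), with nothing added, obeys the second law for finite perturbations, up to a remainder quadratic in the CS coupling. The precise statement is (\ref{second}). It holds in every odd dimension, with abelian or non-abelian gauge fields.

Section 2 recalls the squashed cone method, and section 3 sets up the geometry. In section 4 we derive (\ref{main}) and prove the conjecture of \cite{GM}. Section 5 gives explicit results, including 11D. Section 6 is devoted to the second law, and section 7 discusses what remains open. Two calculations are placed in the appendices.

\section{Review of the squashed cone method}

Let $y^i$ be coordinates on $\Sigma$, and let $x^1+ix^2=\rho\,{\rm e}^{i\tau}$ be transverse coordinates. The induced metric $h$ has vielbeins $\bar e^i$, and $K_a^i=K_{aij}\bar e^j$ are the extrinsic curvature one-forms. The cone metric of \cite{Dong}, which is also used in \cite{GM,ALN}, can be written as
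\begin{gather}
ds^2=E^aE^a+E^iE^i+\gamma,\nonumber\\
E^a={\rm e}^{A}(dx^a+BJ^a{}_bx^b),\qquad E^i=\bar e^i+x^aK_a^i,\label{metric}
\end{gather}
where $J^2{}_1=-J^1{}_2=1$. The tensor $\gamma$ contains the higher terms, called $T,V,Q$ in \cite{Dong}. Its frame components are $O(\rho^2)$ times powers of ${\rm e}^A$. The choice of these powers is the splitting problem \cite{MG}, and we allow any choice.

The singular cone has $A=-\epsilon\log\rho$, where $\epsilon=1-1/n$ and $n$ is the replica number. The regularized cone has $A=\epsilon[\hat A(\rho/a)-\log a]$. Here $\hat A(t)$ is any smooth function of $t^2$ which equals $-\log t$ for $t\ge1$, so the two cones agree for $\rho\geq a$. The entropy functional is \cite{LM,Dong}
\begin{equation}\label{def}
S=-\lim_{a\to0}\;\lim_{\epsilon\to0^+}\frac{I_{\rm reg}-I_{\rm sing}}{\epsilon},
\end{equation}
where $I$ is the Euclidean action and $I_{\rm sing}$ receives no contribution from the tip. As in the earlier work, we take (\ref{def}) as the definition.

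We take $\Sigma$ and the spacetime to be oriented, and $\Sigma$ to be closed. If $\Sigma$ has a boundary, the integrated formulas of sections 4 and 5 hold up to boundary terms.

\section{Chern-Simons terms and the geometry of the surface}

We combine the spin connection and a possible gauge field into one connection $\bo$. Its curvature $\bR$ includes the field strength $F$. A CS term is specified by an invariant polynomial $P$ of degree $m$, which we view as a symmetric multilinear form. Wedge products are mostly left implicit. We write
\begin{equation}
P'(X)=mP(X,\bR,\dots,\bR),\qquad P''(X,Y)=m(m-1)P(X,Y,\bR,\dots,\bR),
\end{equation}
and define $P'''$ in the same way. Invariance and the Bianchi identity give
\begin{equation}\label{leib}
dP''(X,Y)=P''(DX,Y)+(-1)^{\deg X}P''(X,DY).
\end{equation}
For a path of smooth fields labelled by $s\in[0,1]$ and fixed near the boundary, the action $I=\int_M\bm\Omega$ obeys \cite{CS}
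\begin{equation}\label{CW}
I(1)-I(0)=\int_{[0,1]\times M}P(\bR),\qquad \delta I=\int_MP'(\delta\bo).
\end{equation}
We will never need $\bm\Omega$ itself.

In an adapted frame, the pullback of $\bo$ to $\Sigma$ is $\bo_0+\cK$. The block diagonal part $\bo_0$ consists of $BJ$, the spin connection $\bar\omega$ of $h$, and the gauge field. Its curvature is $\bR_0=R_NJ+\br+F$, where $\br$ is the intrinsic curvature. The off-diagonal part is $\cK^i{}_a=-\cK^a{}_i=K_a^i$. Introduce the usual transgression path
\begin{equation}
\bo_u=\bo_0+u\cK,\qquad \bR_u=\bR_0+uD_0\cK+u^2\cK^2 .
\end{equation}
A subscript $u$ on $D,P',P'',P'''$ refers to this connection. Since $D_0J=0$, we have $D_uJ=-u[J,\cK]$. We also have $\partial_u\bR_u=D_u\cK$. Then (\ref{leib}) gives
\begin{equation}
\partial_uP_u'(J)=P''_u(J,D_u\cK)=dP_u''(J,\cK)+uP''_u([J,\cK],\cK).
\end{equation}
Define
\begin{equation}\label{Dsigma}
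\cD=P_1'(J)-\int_0^1u\,du\,P_u''([J,\cK],\cK),\qquad \sigma=\int_0^1du\,P''_u(J,\cK).
\end{equation}
Integrating over $u$, we get
\begin{equation}\label{key}
\cD=P_0'(J)+d\sigma,\qquad P_0'(J)=\frac{\partial P(\bR_0)}{\partial R_N}.
\end{equation}
This identity uses only a connection and a splitting of the bundle. It therefore holds in either signature and over any base, in particular over $[0,1]\times\Sigma$.

\section{Entropy in arbitrary dimension}

\subsection{Characteristic forms on the cone}

Set
\begin{equation}
u={\rm e}^{-A},\qquad \beta=-\rho\,\partial_\rho A,\qquad \psi=d\tau+B .
\end{equation}
In Appendix A we show that on both cones
\begin{equation}\label{conn}
\bo=\hat\bo+\eta,\qquad \hat\bo=\bo_0+u\cK-\beta\psi J,
\end{equation}
where $\eta$ is small. More precisely, in the coframe $(d\log\rho,d\tau,dy^i)$, both $P(\bR)-P(\hat\bR)$ and its $\epsilon$ derivative are uniformly $O(\rho^{1/4})$. At $\epsilon=0$ the two cones have the same $\hat\bo$ and the same $\eta$. Thus $\eta$ contributes $\epsilon\,O(a^{1/4})$ to the difference of the integrals of $P$, and it drops out of (\ref{def}). In particular the splitting of $\gamma$ is irrelevant.

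The curvature of $\hat\bo$ is
\begin{equation}
\hat\bR=\bR_u-\beta R_NJ+du\,\cK-d\beta\,\psi J-\beta u\,\psi\,[J,\cK].
\end{equation}
To integrate over the disc $\rho\le a$ we need one $d\rho$ and one $d\tau$. They come either from the fourth term alone, or from the third and fifth terms together. Hence
\begin{equation}\label{disc}
\int_{\rm disc}P(\hat\bR)=-2\pi\int\Big[d\beta\,P'(J)+\beta u\,du\,P''([J,\cK],\cK)\Big],
\end{equation}
where $P'$ and $P''$ are evaluated on $\bR_u-\beta R_NJ$.

On the regularized cone $\beta$ runs from $0$ to $\epsilon$, and $u=1+O(\epsilon)$ at fixed $a$. Only the first term of (\ref{disc}) contributes at order $\epsilon$. On the singular cone $\beta=\epsilon$ is constant, and $u=\rho^\epsilon$ runs from $0$ to $1+O(\epsilon)$. Only the second term contributes. Subtracting, we find
\begin{equation}\label{density}
-\lim_{a\to0}\lim_{\epsilon\to0^+}\frac1\epsilon\int_{\rm disc}\big[P(\bR_{\rm reg})-P(\bR_{\rm sing})\big]=2\pi\cD .
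\end{equation}
This is an equality of forms on the base. The two terms of $\cD$ correspond to the Wald and anomaly terms of \cite{Dong}. A parameter integral for the anomaly term of covariant theories was given in \cite{BCV}.

\subsection{Topological invariants}

Take first the action $I=\int P(\bR)$ in $2m$ dimensions. By (\ref{density}) and (\ref{key}),
\begin{equation}\label{top}
S=2\pi\int_\Sigma P_0'(J)=-\int_\Sigma\frac{\partial P(\bR_0)}{\partial e_N},
\end{equation}
where $e_N=-R_N/2\pi$ is the Euler form of the normal bundle. The integrand is an invariant polynomial in $R_N$, $\br$ and $F$. Therefore \emph{the entropy of any characteristic number is a characteristic number of the normal, tangent and gauge bundles of $\Sigma$.} This proves the conjecture of \cite{GM} for these invariants.

For the Euler class, (\ref{top}) gives the familiar $S=-\chi(\Sigma)$. The total Pontryagin class restricts to $(1+e_N^2)\,p(T\Sigma)$, so
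\begin{equation}
S[p_j]=-2\int_\Sigma e_N\,p_{j-1}(T\Sigma).
\end{equation}

\subsection{Chern-Simons terms}

Now let $D=2m-1$. Consider a path of data $h,B,K,\dots$ labelled by $s$, with the cones (\ref{metric}) built for each $s$. The regularized cones are smooth, so (\ref{CW}) applies to them.

For the singular cone, recall that at integer $n$ the action is $1/n$ times the action of the smooth replica manifold. Equation (\ref{CW}) holds on that manifold, and deleting the fixed locus does not change its right hand side. So $I_{\rm sing}$ obeys (\ref{CW}) with the tip omitted and no term added. We use this expression at real $n$, which is the usual continuation. It gives a gauge invariant meaning to the rule that the tip does not contribute.

The form (\ref{conn}) of the connection persists over the base $[0,1]\times\Sigma$, see Appendix A. Therefore (\ref{density}) gives
\begin{equation}\label{diff}
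S(1)-S(0)=2\pi\int_{[0,1]\times\Sigma}\cD .
\end{equation}
In odd dimensions $P$ is a polynomial in the gauge invariants and the traces of even powers of the Riemann two-form. Hence $P(\bR_0)$ is even in $R_N$, and $P_0'(J)=R_NQ$ with $Q$ a closed invariant form. By (\ref{key}),
\begin{equation}\label{exact}
\cD=d(BQ+\sigma).
\end{equation}
Stokes' theorem now yields
\begin{equation}\label{SP}
S_P=2\pi\int_\Sigma(BQ+\sigma),
\end{equation}
which is (\ref{main}). Any two sets of data on the same bundles are joined by a path, so the entropy is determined up to a constant independent of the fields. If the normal bundle is nontrivial, $\int BQ$ is understood as a CS invariant on $\Sigma$. The descent rule assumed in \cite{GM} is thus a consequence of (\ref{CW}), with the extra dimension being a path in field space.

To pass to Lorentzian signature, put $x^1=it$. The Euclidean action acquires a factor $-i$, and the rotation generator is $i$ times the boost generator. These factors cancel. So (\ref{SP}) also holds for the Lorentzian action $\int\bm\Omega$, with $J$ the boost generator.

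We use Lorentzian notation from now on. Let $(\ell,n,e_i)$ be an oriented frame, where $\ell$ and $n$ are null normals with $\ell\cdot n=1$. Along $\Sigma$,
\begin{equation}
D\ell=B\ell+K^ie_i,\qquad Dn=-Bn+\bar K^ie_i .
\end{equation}
With $(a\bw b)^\alpha{}_\beta=a^\alpha b_\beta-b^\alpha a_\beta$, we have
\begin{equation}
J=\ell\bw n,\qquad \cK=k+\bar k,\qquad k=-K^i\,n\bw e_i,\qquad \bar k=-\bar K^i\,\ell\bw e_i ,
\end{equation}
and $[J,k]=-k$, $[J,\bar k]=\bar k$. A local rescaling of $\ell$ shifts $B$ by an exact form and leaves $Q$ and $\sigma$ unchanged. So $S_P$ depends only on the fields and the surface.

\subsection{Weyl invariance}

For any one-parameter family of fields or of surfaces, (\ref{exact}) implies
\begin{equation}\label{dSds}
\frac{dS_P}{ds}=2\pi\int_\Sigma\iota_s\cD .
\end{equation}
Apply this to $\delta g=2\varphi g$. Let $\bar e=\bar e^ie_i$, and let $\zeta_u=(\nabla\varphi)^\parallel+u(\nabla\varphi)^\perp$. Then $\iota_s\cK=0$ and $\iota_s\bR_u=\delta\bo_u=\bar e\bw\zeta_u$.

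Clearly $J\bar e=0$ and $D_0\bar e=0$. The symmetry of the extrinsic curvature gives $\cK\bar e=0$. It follows that $D_u\bar e=0$ and $\bR_u\bar e=0$. By antisymmetry, these matrices also annihilate $\bar e^T$ from the right.

Every term of $\iota_s\cD$ contains a trace of $\delta\bo_u$ times a product of $J$, $\cK$ and $\bR_u$. All such traces vanish by the relations above. Therefore \emph{$S_P$ is Weyl invariant.} Taking $\varphi=0$ on $\Sigma$ with arbitrary normal derivative, we see that $S_P$ is independent of the traces of $K_{ij}$ and $\bar K_{ij}$.

\subsection{The surface}

Next move $\Sigma$ along $\xi=f\ell+\bar fn$. Then $\iota_s\bR_1=\iota_\xi\bR$. The frame must stay adapted, so $e_i\cdot\nabla_\xi n=-n\cdot\nabla_i\xi$ and $e_i\cdot\nabla_\xi\ell=-\ell\cdot\nabla_i\xi$. This gives
\begin{equation}\label{kappa}
\bar\kappa:=\iota_s\bar k=(\partial_if+B_if)\,\ell\bw e_i,\qquad \kappa:=\iota_sk=(\partial_i\bar f-B_i\bar f)\,n\bw e_i .
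\end{equation}
Splitting the ambient curvature into block diagonal and off-diagonal parts, we have $\bR_u=\bR_1^{\rm diag}+u\bR_1^{\rm off}+(u^2-1)\cK^2$. Thus
\begin{equation}\label{Z}
Z_u:=\iota_s\bR_u=(\iota_\xi\bR)^{\rm diag}+u(\iota_\xi\bR)^{\rm off}+(u^2-1)[\kappa+\bar\kappa,\cK].
\end{equation}
Using $P_u''([J,\cK],\cK)=2P''_u(\bar k,k)$ in (\ref{dSds}), we obtain
\begin{multline}\label{var}
\delta_\xi S_P=2\pi\int_\Sigma\Big\{P_1''(J,\iota_\xi\bR)\\
-2\int_0^1u\,du\,\big[P''_u(\bar\kappa,k)-P''_u(\bar k,\kappa)+P'''_u(\bar k,k,Z_u)\big]\Big\}.
\end{multline}
One integration by parts brings this to the form $\int_\Sigma\sqrt h\,(f\Theta_P+\bar f\bar\Theta_P)$.

For Einstein gravity with the CS term $\lambda\int\bm\Omega$, the total entropy and its expansion along $\ell$ are
\begin{equation}\label{total}
S=\frac{\rm Area}{4G}+\lambda S_P,\qquad \Theta=\frac{\theta}{4G}+\lambda\Theta_P,\qquad \theta=K_{ii}.
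\end{equation}
The expansion $\bar\Theta$ along $n$ is defined in the same way. The extremal surfaces of $S$ are the solutions of $\Theta=\bar\Theta=0$. This extends the spinning particle equation of \cite{Castro} to all dimensions.

\section{Explicit results}

\subsection{All Pontryagin classes}

Set $F=0$ and define $P_j$ by $\det(1-t\bR)=\sum_jt^{2j}P_j(\bR)$. Then $P_j=(2\pi)^{2j}p_j$ defines a CS term in $4j-1$ dimensions. We regard $K^i$ and $\bar K^i$ as column vectors of one-forms, with
\begin{equation}
DK=dK+\bar\omega K-BK,\qquad D\bar K=d\bar K+\bar\omega\bar K+B\bar K .
\end{equation}
Let
\begin{equation}
\br_w=\br-w\,(K\bar K^T+\bar KK^T),\qquad H_w=\br_w\,(1-t^2\br_w^2)^{-1}.
\end{equation}
In Appendix B we evaluate (\ref{SP}) and find the generating function
\begin{multline}\label{gen}
\sum_jt^{2j}S_{P_j}=2\pi\int_\Sigma\Big\{-2t^2B\det(1-t\br)\\
+t^4\int_0^1dw\,\det(1-t\br_w)\big[D\bar K\cdot H_wK-DK\cdot H_w\bar K\big]\Big\}.
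\end{multline}
In this basis the correction is linear in $DK,D\bar K$ and free of $R_N$, in every dimension. Products of classes, including mixed terms, follow from the Leibniz rule
\begin{equation}\label{prod}
(P\tilde P)''(J,\cK)=P''(J,\cK)\tilde P+P\tilde P''(J,\cK)+P'(J)\tilde P'(\cK)+P'(\cK)\tilde P'(J).
\end{equation}

\subsection{Checks in 3D and 7D}

Since $\tr\bR^2=-2P_1$, order $t^2$ gives $S=8\pi\int B$ for $P=\tr\bR^2$. This is the known 3D result \cite{Tachikawa,Castro}.

For 7D, write $q=\bar K\cdot K$ and $\Xi=K\cdot D\bar K+\bar K\cdot DK$. Order $t^4$ gives
\begin{equation}
S_{P_2}=2\pi\int_\Sigma\Big[B\tr\br^2+D\bar K\cdot\br K-DK\cdot\br\bar K-\tfrac12q\,\Xi\Big].
\end{equation}
For $P=\tr\bR^2$ we have $P_u'(J)=4(R_N-u^2q)$, $P'_u(\cK)=-4u\,\Xi$ and $P_u''(J,\cK)=0$. Using (\ref{prod}) and $\tr\bR^4=\frac12(\tr\bR^2)^2-4P_2$, we get
\begin{align}
S_{(\tr\bR^2)^2}&=2\pi\int_\Sigma\Big[8B(2R_N^2+\tr\br^2)+(8q-16R_N)\,\Xi\Big],\\
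S_{\tr\bR^4}&=2\pi\int_\Sigma\Big[8BR_N^2+(6q-8R_N)\,\Xi+4\big(DK\cdot\br\bar K-D\bar K\cdot\br K\big)\Big].
\end{align}
These agree term by term with equations (1.6) and (1.5) of \cite{ALN}. The extrinsic curvatures there are ours divided by $\sqrt2$, because the normal metric is normalized differently.

\subsection{The result in 11D}

Let $b_0=K\cdot\br K$, $b_1=\bar K\cdot\br K$ and $b_2=\bar K\cdot\br^2K$. Order $t^6$ of (\ref{gen}) gives
\begin{equation}\label{11D}
S_{P_3}=2\pi\int_\Sigma\Big[B\Big(\tfrac12\tr\br^4-\tfrac14(\tr\br^2)^2\Big)+D\bar K\cdot V-DK\cdot\bar V\Big],
\end{equation}
where
\begin{align}
V={}&\big(\br^3-\tfrac12(\tr\br^2)\,\br\big)K
-\tfrac12\Big[q\big(\br^2-\tfrac12\tr\br^2\big)K+3b_1\br K+b_0\br\bar K+b_2K\Big]\nonumber\\
&+\tfrac23q^2\br K+\tfrac43qb_1K-\tfrac12q^3K ,\label{V}
\end{align}
and $\bar V$ is obtained by exchanging $K$ and $\bar K$ everywhere.

\section{Another approach: the second law}

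We now take (\ref{SP}) as given and relate it directly to the Lorentzian field equations. No cone is used in this section. The action is
\begin{equation}\label{action}
I=\int\sqrt{-g}\,\Big[\frac{R-2\Lambda}{16\pi G}-\frac14F_{\mu\nu}\cdot F^{\mu\nu}\Big]+\lambda\int\bm\Omega,
\end{equation}
with a compact gauge group. Define $C^{\mu\nu}$ by $\delta\int\bm\Omega=\int\sqrt{-g}\,C^{\mu\nu}\delta g_{\mu\nu}$ at fixed gauge field. The metric equation is
\begin{equation}\label{eom}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,(T_{\mu\nu}+2\lambda C_{\mu\nu}).
\end{equation}

Let $\cH$ be a smooth null hypersurface with closed cuts. We use Gaussian null coordinates, in which $\cH$ is at $z=0$ and
\begin{equation}
ds^2=2\,dv\,dz+h_{ij}dy^idy^j+O(z)\,dv\,dy^i+O(z^2)\,dv^2 .
\end{equation}
Here $v$ is an affine parameter, $\ell=\partial_v$, $n=\partial_z$, and $\Sigma$ is a cut of constant $v$. We write $\simeq$ for equality up to terms that contain a factor of
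\begin{equation}\label{ideal}
K_{ij},\qquad R_{vi},\qquad F_{vi},
\end{equation}
or of their derivatives \emph{along the cut}. Here $R_{vi}$ is a Ricci component. Derivatives with respect to $v$ are never discarded.

\subsection{The field equation on a null hypersurface}

A metric variation changes the connection by
\begin{equation}
\delta\bo_{\alpha\beta}=\tfrac12(\nabla_\beta\delta g_{\alpha\mu}-\nabla_\alpha\delta g_{\beta\mu})\,dx^\mu .
\end{equation}
To isolate $C_{vv}$, take $\delta g=\delta(z)\,\Phi(v,y)\,dz^2$ with $\Phi$ of compact support. Let $\nu=\nabla z$, so that $\nu=\ell$ on $\cH$. Since $\nabla_\alpha\nu_\beta$ is symmetric and $\nu\bw\nabla\delta(z)=0$,
\begin{equation}
\delta\bo=\tfrac12\delta(z)\big[(\nu\bw\nabla\Phi)\,dz+\Phi\,\nu\bw D\nu\big].
\end{equation}
On $\cH$ we have $\nabla\Phi=\partial_v\Phi\,n+\partial_i\Phi\,e_i$ and $\nabla_\ell\nu=0$. The symmetry of $\nabla\nu$ also gives $e_i\cdot\nabla_n\nu=B_i$ and $\ell\cdot\nabla_n\nu=0$. Therefore
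\begin{equation}
\delta\bo=\tfrac12\delta(z)\Big[\big(\partial_v\Phi\,J+(\partial_i\Phi+B_i\Phi)\,\ell\bw e_i\big)dz+\Phi K^i\,\ell\bw e_i\Big].
\end{equation}
The last term is $\simeq0$. Insert this in (\ref{CW}), recalling that the volume form is $dv\wedge dz\wedge{\rm vol}_\Sigma$. Choose $\Phi$ to be $f(y)$ times an arbitrary test function of $v$, and integrate by parts in $v$. On each cut we get
\begin{equation}\label{Cvv}
\int_\Sigma\sqrt h\,fC_{vv}\simeq\frac12\,\partial_v\int_\Sigma fP_1''(J,\iota_\ell\bR)-\frac12\int_\Sigma P_1''(\bar\kappa,\iota_\ell\bR),
\end{equation}
with the same $\bar\kappa$ as in (\ref{kappa}).

\subsection{A focusing identity}

We compare (\ref{Cvv}) with the $v$ derivative of (\ref{var}) for $\xi=f(y)\ell$. In this case $\kappa=0$, and both remaining terms under the $u$ integral contain $k$. They are $\simeq0$ unless $\partial_v$ acts on that factor. Writing $\dot k=\partial_vk$, we have
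\begin{multline}\label{dvar}
\partial_v\,\delta_\xi S_P\simeq2\pi\,\partial_v\int_\Sigma fP_1''(J,\iota_\ell\bR)\\
-4\pi\int_\Sigma\int_0^1u\,du\,\big[P''_u(\bar\kappa,\dot k)+P_u'''(\bar k,\dot k,Z_u)\big].
\end{multline}

To simplify this, grade the Lie algebra by the eigenvalue of $[J,\,\cdot\,]$. Then $k$ and $\dot k$ have grade $-1$, while $\bar k$ and $\bar\kappa$ have grade $+1$. By invariance, $P$ vanishes unless the grades of its arguments add to zero. We need three facts about forms pulled back to the cut.

\begin{enumerate}
\item $\bR_u\simeq\bR_0+uD_0\bar k$, because $\cK^2=k\bar k+\bar kk$. This expression has no part of negative grade, and its grade zero part is independent of $u$.

\item The grade $-1$ part of $\iota_\ell\bR$ is $\simeq\dot k$. Indeed, the grade $-1$ part of the curvature on $\cH$ is $D_0k$, and $\iota_\ell k=0$ because the generators are geodesics.

\item The grade zero part of $\iota_\ell\bR$ is $\simeq0$. Its components are $F_{vi}$, $R_{vijk}$ and $R_{vivz}$. The Codazzi equation gives $R_{vijk}\simeq0$. Up to sign, $R_{vivz}$ differs from $R_{vi}$ by a trace of $R_{vjki}$.
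\end{enumerate}

The first two facts give
\begin{equation}\label{step1}
P''_u(\bar\kappa,\dot k)\simeq P_0''(\bar\kappa,\dot k)\simeq P_1''(\bar\kappa,\iota_\ell\bR).
\end{equation}
The last two facts and (\ref{Z}) show that $Z_u\simeq uf\dot k$ plus a term of grade $+1$. By the first fact that term does not contribute to $P_u'''(\bar k,\dot k,Z_u)$. Hence
\begin{equation}\label{step2}
P_u'''(\bar k,\dot k,Z_u)\simeq ufP_u'''(\bar k,\dot k,\dot k)=0,
\end{equation}
since $P$ is symmetric and $\dot k$ is a one-form. This removes all terms quadratic in $\partial_vK_{ij}$ that have no factor from (\ref{ideal}). In a general theory such terms force one to correct the entropy \cite{HKR}.

By (\ref{step1}) and (\ref{step2}), the right hand side of (\ref{dvar}) is $\simeq4\pi$ times that of (\ref{Cvv}). Since $\partial_v\sqrt h\simeq0$, the left hand side is $\simeq\int\sqrt h\,f\partial_v\Theta_P$. We restore the discarded terms and integrate their tangential derivatives by parts. The result is the exact off-shell identity
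\begin{equation}\label{focus}
\int_\Sigma\sqrt h\,f\,\big(\partial_v\Theta_P-4\pi C_{vv}\big)=\int_\Sigma\sqrt h\,\big(K_{ij}X^{ij}+R_{vi}Y^i+F_{vi}\cdot W^i\big).
\end{equation}
The coefficients $X,Y,W$ are local in the fields, contain no explicit $\lambda$, and are linear in $f$ and its derivatives along the cut. The identity holds on each cut separately, so we may now let $f$ depend on $v$.

This identity is restrictive. Suppose that it also holds for $S_P+\Delta S$. Let the density of $\Delta S$ be a polynomial in $K,\bar K,B,\br,F|_\Sigma$ and their tangential derivatives, with at least one $K$ in each term. Taking $f=1$, we need $\partial_v^2\Delta S=0$ on every cut where (\ref{ideal}) vanish. Off shell, $\partial_vK_{ij}$ and $\partial_v^2K_{ij}$ are arbitrary on such a cut, because $R_{vi}=0$ only fixes $\partial_vB$. Setting $\partial_vK_{ij}=0$ shows that the part of $\Delta S$ linear in $K$ vanishes. Arbitrary $\partial_vK_{ij}$ then shows that the quadratic part vanishes.

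So (\ref{focus}) independently fixes all terms of $\int\sigma$ up to second order in $K$. For $D\le9$ there are no other terms in $\sigma$. This supplies the check without replicas that was asked for in \cite{ALN}.

\subsection{The second law}

The Raychaudhuri equation is $\partial_v\theta=-K_{ij}K^{ij}-R_{vv}$. Combining it with (\ref{total}), (\ref{eom}) and (\ref{focus}), we find that every solution obeys
\begin{multline}\label{ray}
-\int_\Sigma\sqrt h\,f\,\partial_v\Theta=\int_\Sigma\sqrt h\,\Big[f\Big(\frac{K_{ij}K^{ij}}{4G}+2\pi T_{vv}\Big)\\
-\lambda\big(K_{ij}X^{ij}+R_{vi}Y^i+F_{vi}\cdot W^i\big)\Big].
\end{multline}

Consider first linear perturbations of a stationary solution with a bifurcate Killing horizon. The boost weight of a quantity is its scaling dimension under $v\to v/c$, $z\to cz$. Local quantities of positive boost weight vanish on such a horizon \cite{Wall,HKR}. Both sides of (\ref{focus}) have weight two, and the quantities (\ref{ideal}) have weight one. So $X,Y,W$ have weight one, and the second line of (\ref{ray}) is of second order. Since $f$ is arbitrary, at first order
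\begin{equation}
\partial_v\Theta=-2\pi T_{vv},
\end{equation}
where we allow extra minimally coupled matter as a source. If $T_{vv}\ge0$ and $\Theta\to0$ at late times, then $\Theta\geq0$. This holds at finite $\lambda$. Thus the replica functional is a Wall entropy for every CS term.

Now take an arbitrary solution of (\ref{action}). On $\cH$ the stress tensor has
\begin{equation}
T_{vv}=F_{vi}\cdot F_{vi},\qquad T_{vi}=F_{vj}\cdot F_{ij}-F_{vz}\cdot F_{vi}.
\end{equation}
Using (\ref{eom}) to eliminate $R_{vi}$, we get
\begin{gather}
R_{vi}Y^i+F_{vi}\cdot W^i=F_{vi}\cdot\tilde W^i+16\pi G\lambda\,C_{vi}Y^i,\nonumber\\
\tilde W^j=W^j+8\pi G\,(Y^iF_{ij}-Y^jF_{vz}).
\end{gather}
Every term of order $\lambda$ in (\ref{ray}) now contains $K_{ij}$ or $F_{vi}$, and we can complete the squares as in \cite{HKR,DR}.

Assume that the horizon is smooth and complete for $v\ge v_0$, and that it settles down, so that $\Theta\to0$ uniformly as $v\to\infty$. Then
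\begin{equation}
\frac{dS}{dv}\Big|_{v_0}=\int_\Sigma\sqrt{h(v_0)}\,\Theta(v_0)=-\int_{v_0}^\infty dv\int_\Sigma\sqrt h\,f\,\partial_v\Theta,\qquad f=\frac{\sqrt{h(v_0,y)}}{\sqrt{h(v,y)}}>0 .
\end{equation}
Inserting (\ref{ray}) with this $f$, we arrive at
\begin{multline}\label{second}
\frac{dS}{dv}\Big|_{v_0}=\int_{v_0}^\infty dv\int_\Sigma\sqrt h\,\bigg[\frac f{4G}\Big|K_{ij}-\frac{2G\lambda}{f}X_{ij}\Big|^2\\
+2\pi f\Big|F_{vi}-\frac{\lambda}{4\pi f}\tilde W_i\Big|^2-\lambda^2\mathcal E\bigg],
\end{multline}
where
\begin{equation}
\mathcal E=\frac{G|X|^2}{f}+\frac{|\tilde W|^2}{8\pi f}+16\pi G\,C_{vi}Y^i .
\end{equation}

Equation (\ref{second}) is exact. Each term of $\mathcal E$ is a product of two factors that vanish in equilibrium. Suppose that the solution is in the regime of effective field theory, in the sense that the integral of $|\mathcal E|$ stays bounded as $\lambda\to0$. Then
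\begin{equation}
\frac{dS}{dv}\ \ge\ -O(\lambda^2).
\end{equation}
This is the non-perturbative second law in the sense of \cite{DR}, for every CS term in every odd dimension. The departure from equilibrium need not be small, and the entropy of a cut does not depend on the foliation.

\section{Conclusion and Discussion}

We have obtained the squashed cone entropy of all gravitational CS terms in closed form. Its structure has a simple origin. As one approaches the tip of the cone, the connection runs along the path $\bo_0+u\cK$ from $u=1$ to $u=0$. The extrinsic curvature corrections are the transgression along this path. The same identity shows that characteristic numbers have topological entropies. Independently, the Lorentzian field equations show that the functional obeys the second law.

Three limitations should be kept in mind. First, the replica derivation uses the cones (\ref{metric}) and the usual continuation in $n$. At first order in $\lambda$ the on-shell action needs only the Einstein saddles, for which this is the standard form. At higher orders the data $h,B,K$ may themselves split \cite{DL}, and we have not studied this. Second, we have computed the equation for extremal surfaces, but we have not derived extremality from the bulk equations. For covariant actions this was argued in \cite{DL}. Third, the remainder in (\ref{second}) has no definite sign. A local entropy obeying an exact law on all cuts need not exist, as was recently shown for Gauss-Bonnet gravity \cite{SM}. It would be interesting to see whether the $O(\lambda^2)$ correction to the replica entropy pushes this remainder to the next order.

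\appendix

\section{The connection of the cone}

We write $O_*(\rho^c)$ for a quantity which is $O(\rho^c)$ for $\rho\le a$, together with the finitely many derivatives that we need with respect to $\log\rho$, $\tau$, $y$, $s$ and $\epsilon$. The bounds are uniform for small $a$ and $\epsilon$. On both cones $\beta=O_*(1)$. Also ${\rm e}^{\pm A}=O_*(\rho^{-\delta})$ for any $\delta>0$, once $\epsilon$ is small enough. The frame components of $\gamma$ are therefore $O_*(\rho^{3/2})$ for any splitting.

First set $\gamma=0$, and write $Dx^a=dx^a+BJ^a{}_bx^b$. Since $x^1Dx^2-x^2Dx^1=\rho^2\psi$, the components of $\hat\bo$ are
\begin{gather}
\hat\omega^a{}_b=BJ^a{}_b+\partial_bA\,Dx^a-\partial_aA\,Dx^b,\nonumber\\
\hat\omega^i{}_a=-\hat\omega^a{}_i=uK_a^i,\qquad \hat\omega^i{}_j=\bar\omega^i{}_j .
\end{gather}
Using $dA=\partial_aA\,Dx^a$ and $K_a^i\wedge\bar e^i=0$, we find the torsion
\begin{align}
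dE^a+\hat\omega^a{}_bE^b+\hat\omega^a{}_iE^i&={\rm e}^AR_NJ^a{}_bx^b-u\,x^bK_a^i\wedge K_b^i,\nonumber\\
dE^i+\hat\omega^i{}_jE^j+\hat\omega^i{}_aE^a&=x^aD_0K_a^i .
\end{align}
Its frame components are $O_*(\rho^{1-\delta})$. The Levi-Civita connection differs from $\hat\bo$ by a linear combination of these components.

Restoring $\gamma$ changes the orthonormal frame by a relative amount $O_*(\rho^{3/2})$. A frame derivative costs at most a factor $u/\rho$, so the connection changes by $O_*(\rho^{1/2-\delta})$. In radial gauge, the gauge field differs from its pullback to $\Sigma$ by $O(\rho)$ times powers of ${\rm e}^A$. Altogether $\eta=O_*(\rho^{1/3})$ in the coframe $(d\log\rho,d\tau,dy^i)$. In this coframe $\hat\bo=O_*(\rho^{-\delta})$, and hence
\begin{equation}
P(\bR)-P(\hat\bR)=O_*(\rho^{1/4}).
\end{equation}

For a path of metrics, we extend the connection to $[0,1]\times M$ by $\nabla_s=\partial_s+\frac12g^{-1}\partial_sg$. This extension preserves the metric and is smooth on any smooth geometry. In an orthonormal frame its $ds$ component is minus the antisymmetric part of $(\partial_sE)E^{-1}$. We have
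\begin{equation}
\partial_sE^a={\rm e}^A\,\partial_sB\,J^a{}_bx^b,\qquad \partial_sE^i=\partial_s\bar e^i+x^a\partial_sK_a^i .
\end{equation}
Up to $O_*(\rho^{1/3})$, the $ds$ component is thus a tangential rotation that depends only on $s$ and $y$. We include it in $\bo_0$. Then (\ref{conn}) and the estimates hold over $[0,1]\times\Sigma$.

\section{Details of the calculation in section 5}

In the basis $(\ell,n,e_i)$, with $w=u^2$,
\begin{equation}
\cK=\begin{pmatrix}0&0&-\bar K^T\\0&0&-K^T\\K&\bar K&0\end{pmatrix},\qquad
\bR_u=\begin{pmatrix}\phi&0&-\bar U^T\\0&-\phi&-U^T\\U&\bar U&\br_w\end{pmatrix},
\end{equation}
where $\phi=R_N-wq$, $U=uDK$ and $\bar U=uD\bar K$. The entries of $\bR_u$ commute. With $\langle a,b\rangle=a^T(1-t\br_w)^{-1}b$, the Schur complement formula gives
\begin{multline}
\frac{\det(1-t\bR_u)}{\det(1-t\br_w)}=\big(1-t\phi+t^2\langle\bar U,U\rangle\big)\big(1+t\phi+t^2\langle U,\bar U\rangle\big)\\
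-t^4\langle U,U\rangle\langle\bar U,\bar U\rangle .
\end{multline}
The derivative in the direction $J$ is $\partial/\partial\phi$. Since $\br_w$ is antisymmetric, $\langle\bar U,U\rangle-\langle U,\bar U\rangle=2t\,\bar U\cdot H_wU$. So for $P=\det(1-t\bR)$,
\begin{equation}
P_u'(J)=\det(1-t\br_w)\big[-2t^2\phi+2t^4\,\bar U\cdot H_wU\big].
\end{equation}
At $u=0$ this gives $Q=-2t^2\det(1-t\br)$. The derivative in the direction $\cK$ replaces $U$ by $K$, or $\bar U$ by $\bar K$. Using the antisymmetry of $H_w$, we get
\begin{equation}
P_u''(J,\cK)=2u\,t^4\det(1-t\br_w)\big[D\bar K\cdot H_wK-DK\cdot H_w\bar K\big].
\end{equation}
With $2u\,du=dw$ this proves (\ref{gen}).

For 11D we need
\begin{equation}
V=\int_0^1dw\,\big[\br_w^3-\tfrac12(\tr\br_w^2)\,\br_w\big]K .
\end{equation}
The components of $K$ and $\bar K$ anticommute. Hence $K\cdot K=K\cdot\br^2K=0$, $K\cdot\bar K=-q$ and $K\cdot\br\bar K=b_1$. It follows that
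\begin{align}
\tr\br_w^2&=\tr\br^2+4wb_1-2w^2q^2,\nonumber\\
\br_wK&=\br K-wqK,\nonumber\\
\br_w^2K&=\br^2K-w\,(q\br K+b_1K+b_0\bar K)+w^2q^2K,\\
\br_w^3K&=\br^3K-w\,(q\br^2K+b_1\br K+b_0\br\bar K+b_2K)\nonumber\\
&\quad+w^2(q^2\br K+2qb_1K)-w^3q^3K.\nonumber
\end{align}
Integrating over $w$ gives (\ref{V}).

\end{document}
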